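\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\renewcommand{\O}{\mathscr O}
\newcommand{\negl}{\mathscr O(h^\infty)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bt}{\mathbf t}
\newcommand{\bU}{\mathbf U}
\newcommand{\bp}{\boldsymbol\phi}
\newcommand{\sh}{\mathsf h}
\newcommand{\sD}{\mathsf D}
\newcommand{\W}{\mathrm W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}

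\title{The Robin magnetic Laplacian across the Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all the eigenvalues of order $h$ of the semiclassical
Laplacian with constant magnetic field and Robin or Dirichlet condition
on a smooth bounded planar domain. Each of them is identified, with its
rank and modulo $\negl$, with an eigenvalue of an effective operator on
the boundary. The Landau levels are not excluded, and the domain may
have holes. This improves a theorem of Fahs, Le Treust, Raymond and
V\~u Ng\d{o}c, which holds between the levels and modulo $\O(h^2)$. We
also obtain a formula for the counting function that remains valid at
the Landau levels, and a Weyl law for the eigenvalues exponentially
close to them.
\end{abstract}

\maketitle

\section{Motivations and results}

\subsection{About the spectrum of the magnetic Robin Laplacian}
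Let $\Omega\subset\R^2$ be a smooth, bounded, connected open set and let
$\mathbf A=\frac12(-x_2,x_1)$. For $h>0$ and $\gamma\in\R$, let
$\mathscr L_h$ be the self-adjoint operator defined by the form
\[
 \int_\Omega|(-ih\nabla-\mathbf A)\psi|^2\dd x
 +\gamma h^{\frac32}\int_{\partial\Omega}|\psi|^2\dd s,
 \qquad\psi\in H^1(\Omega).
\]
The value $\gamma=+\infty$ stands for the Dirichlet realization. We
denote the eigenvalues by $\lambda_1\le\lambda_2\le\dots$ and set
\[
 N(E)=\#\{j:\lambda_j<Eh\},\qquad \hbar=h^{\frac12},\qquad
 \Lambda_n=2n-1,\qquad \Phi=\frac{|\Omega|}{2\pi h}.
\]
The numbers $\Lambda_nh$ are the Landau levels.

Between these levels, the spectrum comes from edge states. Full
expansions of the lowest Neumann eigenvalues are given in \cite{FH},
asymptotics of the counting function in \cite{Fr,CFFH}, and Dirichlet
edge states are analyzed in \cite{GV}. Our starting point is the theorem
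of Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite[Theorem 1.7]{FLRV}.
If $\Omega$ is simply connected and $[a,b]$ stays at a fixed distance
from the $\Lambda_n$, it identifies the spectrum in $[ha,hb]$, modulo
$\O(h^2)$, with that of a diagonal matrix of pseudo-differential
operators on $\partial\Omega$. Such a window contains $\O(h^{-1/2})$
eigenvalues, whereas about $\Phi$ eigenvalues gather at each Landau
level. Most of the spectrum is therefore left out, and above the first
level the rank $j$ of an eigenvalue is not determined.

Less is known at the levels themselves. Fournais, Frank, Goffeng, Kachmar
and Sundqvist \cite{FFGKS} bound $N(1)$ from below by an index, and
deduce that $N(1)\sim\Phi$ in the Neumann case. They raise the question
of the higher levels. Baur \cite{B1} has computed the Dirichlet counting
function of the disk at every level. Exponentially small distances to
the levels are estimated, for a fixed rank or angular momentum, in
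\cite{BLRS} (Dirichlet condition, first level) and \cite{KM} (disk).

The purpose of this article is to describe the whole spectrum below
$Eh$, for any fixed $E$.

\subsection{Dispersion curves}\label{sec.disp}
Let $H[\gamma,\sigma]=-\partial_r^2+(r-\sigma)^2$ on $L^2(\R_+)$, with
the condition $u'(0)=\gamma u(0)$, or $u(0)=0$ if $\gamma=+\infty$. Its
eigenvalues $\mu_k(\gamma,\sigma)$, $k\ge1$, are simple, and $u_k$
denotes a real normalized eigenfunction, smooth in $\sigma$. We usually
omit $\gamma$. We use the following facts from
\cite[Proposition 1.1]{FLRV}. The function $\mu_k$ tends to $+\infty$ at
$-\infty$ and to $\Lambda_k$ at $+\infty$. If $\gamma=+\infty$, it is
decreasing. If $\gamma\in\R$, it has a single critical point. This point
is its minimum, and the minimal value is less than $\Lambda_k$ and, for
$k\ge2$, greater than $\Lambda_{k-1}$. Let $\Theta$ be the set of these
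critical values, so that $\Theta=\emptyset$ in the Dirichlet case. We set
\[
 C_k(\sigma)=2\int_0^\infty r\big((\partial_ru_k)^2-(r-\sigma)^2u_k^2\big)\dd r .
\]
By Lemma \ref{lem.Ck}, this is the coefficient called $C_k$ in
\cite{FLRV}.

\subsection{Results}

\subsubsection{Operators on the boundary}
Let $\Gamma_0$ be the outer component of $\partial\Omega$ and
$\Gamma_1,\dots,\Gamma_d$ the other ones, with lengths $\ell_i$. Put
$\epsilon_0=1$, $\epsilon_i=-1$ for $i\ge1$, and $\chi=\sum\epsilon_i=1-d$.
The curvature $\kappa$ is signed so that
$\int_{\Gamma_i}\kappa=2\pi\epsilon_i$. Let $2\pi h\epsilon_i\Phi_i$ be
the area enclosed by $\Gamma_i$, so that $\sum\Phi_i=\Phi$. We
parametrize $\Gamma_i$ by arc length $s$, with $\Omega$ on the right. The
modes
\[
 e_{i,p}(s)=\ell_i^{-\frac12}e^{is\sigma_{i,p}/\hbar},\qquad
 \sigma_{i,p}=\frac{2\pi\hbar}{\ell_i}(\Phi_i-p),\qquad p\in\Z,
\]
form an orthonormal basis of a space of Floquet functions on $\Gamma_i$.
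On this space, the Weyl quantization $m^\W$ of a symbol $m(s,\sigma)$ has
the matrix
\[
 \langle m^\W e_{i,p'},e_{i,p}\rangle
 =\int_0^{\ell_i}m\big(s,\tfrac12(\sigma_{i,p}+\sigma_{i,p'})\big)
 e_{i,p'}\overline{e_{i,p}}\dd s .
\]
Let $\cP$ be the class of smooth functions of $(s,\sigma)$ each
derivative of which is polynomially bounded on every set
$\{\sigma\ge\sigma_0\}$.

Fix $K\ge1$ and $\gamma_0>0$. Choose $S>0$ such that
$\mu_1(-\gamma_0,\sigma)\ge2K+1$ for $\sigma\le1-S$, and set
\[
 R=|\log h|^3,\qquad
 \mathcal I_i=\{p\in\Z:-S\le\sigma_{i,p}\le R\},\qquad p_i=\min\mathcal I_i .
\]

\subsubsection{Main theorem}
\begin{theorem}\label{thm.main}
For $k\le K$ and $0\le i\le d$, there is a real symbol
\[
 m_{k,i}\sim\mu_k(\sigma)-\hbar\kappa(s)C_k(\sigma)
 +\sum_{j\ge2}\hbar^jm_{k,i,j}(s,\sigma),
\]
with $\mu_k-\Lambda_k$, $C_k$ and all the $m_{k,i,j}$ in
$e^{-\sigma^2}\cP$, such that the following holds. Let $M_{k,i}$ be the
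compression of $m_{k,i}^\W$ to the modes $p\in\mathcal I_i$, and let
\[
 \mathfrak M_h=\bigoplus_{k=1}^K\big(M_{k,0}\oplus\dots\oplus M_{k,d}
 \oplus\Lambda_k\mathrm{Id}_{\C^{\nu_k}}\big),\qquad
 \nu_k=p_0+\dots+p_d+k\chi-1 .
\]
Then, for every $j$ such that $\lambda_j\le(2K-2)h$,
\[
 \lambda_j=h\,\lambda_j(\mathfrak M_h)+\negl ,
\]
uniformly in $j$ and in $\gamma\in[-\gamma_0,+\infty]$.
\end{theorem}

\begin{remark}
If $\Omega$ is simply connected, $\nu_k$ is the number of integers
$1-k\le p<p_0$. The $k$-th block of $\mathfrak M_h$ is then, modulo
$\negl$, the compression of $m_{k,0}^\W$ to the modes with $p\ge1-k$ and
$\sigma_{0,p}\ge-S$. Thus the symbol that describes the edge states also
accounts for the Landau level, provided that it is quantized on a shifted
Hardy space. Its first two terms are those of \cite{FLRV}, up to the
orientation of the boundary.
\end{remark}

\subsubsection{Bohr--Sommerfeld rules and the counting function}
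In the remaining statements, $\gamma$ is fixed.

\begin{corollary}\label{cor.BS}
Let $\eta>0$. There are real functions
\[
 f_{k,i}(\sigma,\hbar)\sim\mu_k(\sigma)
 -\hbar\frac{2\pi\epsilon_i}{\ell_i}C_k(\sigma)
 +\sum_{j\ge2}\hbar^jf_{k,i,j}(\sigma),\qquad
 f_{k,i,j}\in e^{-\sigma^2}\cP,
\]
with the following property. List in nondecreasing order the numbers
$f_{k,i}(\sigma_{i,p},\hbar)$, $p\in\mathcal I_i$, together with $\nu_k$
copies of each $\Lambda_k$, for $k\le K$. If $\lambda_j\le(2K-2)h$ and
$\operatorname{dist}(\lambda_j/h,\Theta)\ge\eta$, then $\lambda_j/h$ is
the $j$-th term of this list, modulo $\negl$.
\end{corollary}

In the Dirichlet case, this covers every eigenvalue below $(2K-2)h$.

Fix $E\notin\Theta$, and take $2K-2>E$ and
$\eta<\operatorname{dist}(E,\Theta)$. A \emph{crossing} is a pair
$\mathsf c=(k,\sigma_*)$ such that $\mu_k(\sigma_*)=E$. Let $\theta_i$ be
the solution of $f_{k,i}(\theta_i,\hbar)=E$ close to $\sigma_*$, and put
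$X_i^{\mathsf c}=\Phi_i-\ell_i\theta_i/(2\pi\hbar)$. This quantity has a
full expansion in powers of $\hbar$. By Lemma \ref{lem.Ck}, it starts with
\[
 X_i^{\mathsf c}=\Phi_i-\frac{\ell_i\sigma_*}{2\pi\hbar}
 -\frac{\epsilon_i}3\Big(E-\sigma_*^2
 +\frac{1-\gamma\sigma_*}{\sigma_*^2-\gamma^2-E}\Big)+\O(\hbar),
\]
where the last fraction is omitted if $\gamma=+\infty$. Let $n(E)$ be the
number of $k$ such that $\Lambda_k\le E$ if $\gamma\in\R$, and such that
$\Lambda_k<E$ if $\gamma=+\infty$.

\begin{theorem}[Counting function]\label{thm.count}
For every $E\notin\Theta$, the Landau levels included,
\[
 N(E)=\sum_{k=1}^{n(E)}(k\chi-1)
 -\sum_{\mathsf c=(k,\sigma_*)}\operatorname{sgn}\mu_k'(\sigma_*)
 \sum_{i=0}^d\big\lceil X_i^{\mathsf c}+\negl\big\rceil .
\]
\end{theorem}

The formula is exact for small $h$, unless some $X_i^{\mathsf c}$ is
$\negl$-close to an integer. At a Landau level, it has the following
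simple consequence, one half of which holds for all $h$.

\begin{theorem}[Count at a Landau level]\label{thm.level}
Let $n\ge1$. As $h\to0$,
\[
 N(\Lambda_n)=n\Phi-\frac{\gamma|\partial\Omega|}{2\pi\hbar}+\O(1)
 \quad(\gamma\in\R),\qquad
 N(\Lambda_n)=(n-1)\Phi+\O(1)\quad(\gamma=+\infty).
\]
If $\Omega$ is simply connected, then for \emph{every} $h>0$,
\begin{equation}\label{eq.allh}
 N(\Lambda_n)\ge n\Phi-\frac{\gamma|\partial\Omega|}{2\pi\hbar}
 \quad(\gamma\in\R),\qquad
 N(\Lambda_n)\le(n-1)\Phi\quad(\gamma=+\infty).
\end{equation}
\end{theorem}

\begin{remark}
For $n=1$, the first inequality in \eqref{eq.allh} is in \cite{FFGKS}.
The second one was known for tiling domains \cite{FLW} and for the disk
\cite{B1}. Letting $n\to\infty$ with $\Lambda_n/h$ fixed, as in
\cite{B1}, one recovers P\'olya's inequalities on smooth simply connected
domains. These were recently obtained, in a stronger form, by Tang and
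Wang \cite{TW} (Dirichlet) and in \cite{NP} (Neumann). Our proof uses a
boundary monodromy. This idea comes from \cite{TW} and \cite{B2}, which
deal with the case without magnetic field.
\end{remark}

\subsubsection{Eigenvalues exponentially close to a Landau level}
A remainder $\negl$ does not separate the eigenvalues that gather at a
level. Their distribution is governed by an obstacle problem. For
$\alpha>0$, let $w_\alpha$ be the solution of
\[
 w_\alpha\ge0,\quad\Delta w_\alpha=\mathbf 1_{\{w_\alpha>0\}}
 \ \text{ in }\Omega,\qquad w_\alpha=\alpha/2\ \text{ on }\partial\Omega,
\]
and let $Z_\alpha=\{w_\alpha=0\}$.

\begin{theorem}[Exponential splitting]\label{thm.exp}
For all $n\ge1$, $\gamma\in\R\cup\{+\infty\}$ and $\alpha>0$,
\[
 \#\big\{j:|\lambda_j-\Lambda_nh|\le e^{-\alpha/h}\big\}
 =\frac{|Z_\alpha|}{2\pi h}+o(h^{-1}).
\]
\end{theorem}

The leading term depends neither on the level nor on the boundary
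condition. It is the counterpart of the Weyl law of Hitrik, Sj\"ostrand
and Vogel \cite{HSV} for $\bar\partial$ on a compact surface. We do not
obtain the prefactors of the individual splittings.

\subsection{Organization of the article}
In Section \ref{sec.formal}, we diagonalize the operator formally near
the boundary, with Gaussian control as $\sigma\to+\infty$. Section
\ref{sec.red} proves Theorem \ref{thm.main}. The formal series produce an
almost invariant subspace, in the spirit of \cite{NS}. The remaining
states lie on the Landau levels, and a trace computation counts them
exactly. Section \ref{sec.eff} contains the proof of Corollary
\ref{cor.BS}. Section \ref{sec.level} completes the proofs of Theorems
\ref{thm.count} and \ref{thm.level} by an index argument, and Section
\ref{sec.exp} proves Theorem \ref{thm.exp}. Estimates on
$H[\gamma,\sigma]$ are collected in Appendix \ref{sec.app}.

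Throughout, $L=h^{-1}\mathscr L_h$, $Q$ is its quadratic form, and
\emph{negligible} means $\negl$, uniformly in the indices and normalized
vectors involved. We identify $\R^2$ with $\C$, and we set
$\sD=\hbar^{-1}(-ih\nabla-\mathbf A)$ and
\begin{equation}\label{eq.ladder}
 a=\sD_1+i\sD_2=-2i\hbar\,e^{-|z|^2/4h}\partial_{\bar z}e^{|z|^2/4h},
 \qquad a^*=\sD_1-i\sD_2,\qquad L=a^*a+1=aa^*-1,
\end{equation}
as differential expressions. We denote by $P_k$ the spectral projection
of $\sD^2$ on $L^2(\R^2)$ for the eigenvalue $\Lambda_k$. Its kernel
satisfies $P_k(x,x)=(2\pi h)^{-1}$, and has Gaussian decay in
$|x-x'|/\hbar$, as do its derivatives.

\section{A formal diagonalization near the boundary}\label{sec.formal}
We work near one component $\Gamma_i$ and drop the index $i$. In this
section and the next one, all bounds are uniform in
$\gamma\in[-\gamma_0,+\infty]$.

\subsection{Area coordinates}
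Let $\bt(s)\in\C$ be the unit tangent. Then $\bt'=-i\kappa\bt$, and
$i\bt$ is the outward normal. Let $t$ be the distance to $\Gamma$, and put
\[
 \hbar r=t-\kappa t^2/2,\qquad g=1-t\kappa=(1-2\hbar\kappa r)^{1/2}.
\]
Then $\mathrm dx_1\wedge\mathrm dx_2=\hbar\,\mathrm dr\wedge\mathrm ds$.
Hence $\mathbf A=(\hbar r-2\pi h\Phi_i/\ell)\,\mathrm ds+\mathrm d\varphi$
with a single-valued $\varphi$. We write
\begin{equation}\label{eq.gauge}
 \psi=\hbar^{-\frac12}e^{i\varphi/h}e^{-2\pi i\Phi_is/\ell}u(s,r).
\end{equation}
The map $\psi\mapsto u$ is isometric into $L^2(\mathrm ds\,\mathrm dr)$,
and $u$ is a Floquet function of $s$. With $D=-i\partial$ and
$P=\hbar D_s-r-\frac12\kappa't^2D_r$, we have
\begin{equation}\label{eq.Q}
 Q(u)=\iint\big(g^2|\partial_ru|^2+g^{-2}|Pu|^2\big)\dd s\dd r
 +\gamma\int|u(s,0)|^2\dd s,
\end{equation}
\begin{equation}\label{eq.acollar}
 a=\bt\,(g^{-1}P-g\partial_r),\qquad a^*=\bar\bt\,(g^{-1}P+g\partial_r).
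\end{equation}
The boundary condition is that of $H[\gamma,\sigma]$, for every $\hbar$.

Put $y=r-\sigma$. The Weyl symbol of $L$ in $(s,\sigma)$ has a Taylor
series $\hat L=\sum\hbar^jL_j$. Each $L_j$ is a differential operator in
$r$, with coefficients polynomial in $(r,\sigma)$, and
\[
 L_0=-\partial_r^2+y^2,\qquad L_1=\kappa\mathsf K,\qquad
 \mathsf K=2(\partial_rr\partial_r+ry^2).
\]
We define $\hat a$ and $\hat a^*$ in the same way.

Let $\cG$ be the class of smooth functions of $(s,\sigma,r)$, $r\ge0$,
each derivative of which is
$\O(\langle\sigma\rangle^N\langle y\rangle^Ne^{-y^2/2})$, for some $N$,
on every set $\{\sigma\ge\sigma_0\}$. Let $\#$ be the formal Moyal
product in $(s,\sigma)$. For $V,U\in\cG[[\hbar]]$, put
$(V,U)=\int_0^\infty\bar V\#U\dd r\in\cP[[\hbar]]$. Since $g=1$ and $t=0$
at $r=0$, Green's formula reads
\begin{equation}\label{eq.green}
 (V,\hat L\#U)-(\hat L\#V,U)
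 =\big[\bar V\#\partial_rU-\partial_r\bar V\#U\big]_{r=0}.
\end{equation}

\subsection{The effective symbols}
Let $\sh_k(y)$ be the normalized Hermite function with eigenvalue
$\Lambda_k$.

\begin{proposition}\label{prop.formal}
For each $k$, there exist a series
$U_k=u_k+\hbar\kappa v_k+\dots\in\cG[[\hbar]]$ satisfying the boundary
condition, and a real series $m_k=\mu_k-\hbar\kappa C_k+\dots$, such that
\[
 \hat L\#U_k=U_k\#m_k,\qquad(U_k,U_l)=\delta_{kl},\qquad
 m_k-\Lambda_k\in e^{-\sigma^2}\cP[[\hbar]] .
\]
\end{proposition}

\begin{proof}
We look for $U=\sum\hbar^jU^{(j)}$ and $m=\sum\hbar^jm^{(j)}$, starting
from $u_k$ and $\mu_k$. At order $j\ge1$, the equation is
$(L_0-\mu_k)U^{(j)}=m^{(j)}u_k+f_j$, where $f_j\in\cG$ depends only on
the previous terms. We take $m^{(j)}=-\langle f_j,u_k\rangle$ and solve
with $U^{(j)}\perp u_k$. Lemma \ref{lem.gauss} gives $U^{(j)}\in\cG$.
Since $f_1=-\kappa\mathsf Ku_k$, we find $m^{(1)}=-\kappa C_k$ and
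$U^{(1)}=\kappa v_k$, where
\begin{equation}\label{eq.vk}
 (L_0-\mu_k)v_k=-(\mathsf K+C_k)u_k,\qquad v_k\perp u_k .
\end{equation}
The series $T=(U,U)=1+\O(\hbar^2)$ is real. We set $U_k=U\#T^{-1/2}$ and
$m_k=T^{1/2}\#m\#T^{-1/2}$, the powers being taken for $\#$. Then
$(U_k,U_k)=1$, and $m_k=(U_k,\hat L\#U_k)$ is real by \eqref{eq.green}.
For $k\ne l$, \eqref{eq.green} gives $m_k\#(U_k,U_l)=(U_k,U_l)\#m_l$.
Since $\mu_k\ne\mu_l$, all the coefficients of $(U_k,U_l)$ vanish, one
after the other.

It remains to prove the decay. By \eqref{eq.acollar}, the leading term
of $\hat a$ is $-\bt(\partial_r+y)$. The operator $\partial_r+y$ maps
$\C[y]e^{-y^2/2}$ onto itself. We can therefore solve $\hat a\#V_1=0$
order by order, with $V_1=e^{-y^2/2}+\O(\hbar)$ and with coefficients
that are polynomials in $(y,\sigma)$ times $e^{-y^2/2}$. By
\eqref{eq.ladder}, a constant multiple $V$ of
$(\hat a^*)^{\#(k-1)}\#V_1\#\bt^{k-1}$ satisfies $\hat L\#V=\Lambda_kV$
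and $V=\sh_k(y)+\O(\hbar)$. It belongs to $\cG[[\hbar]]$, so
\eqref{eq.green} yields
\[
 (V,U_k)\#(m_k-\Lambda_k)\in e^{-\sigma^2}\cP[[\hbar]] .
\]
By Lemma \ref{lem.gauss}, the leading term of $(V,U_k)$ tends to $1$ as
$\sigma\to+\infty$. Hence this series can be inverted for large $\sigma$.
\end{proof}

The following moments will determine the multiplicities $\nu_k$.

\begin{lemma}\label{lem.moments}
As $\sigma\to+\infty$,
$v_k=\sigma v^1(y)+v^2(y)+\O(e^{-c\sigma^2})$ in $L^2(\R_+)$, where
$v^1,v^2\in\R[y]e^{-y^2/2}$. The functions $q_l=2\sh_kv^l$ satisfy
\[
 \int_\R q_1=\int_\R yq_1=\int_\R q_2=0,\qquad
 \int_\R y^2q_1=\int_\R yq_2=-\Lambda_k .
\]
\end{lemma}

\begin{proof}
Write $\sh=\sh_k$ and $\mathsf K=\sigma\mathsf K_1+\mathsf K_2$, with
$\mathsf K_1=2(\partial_y^2+y^2)$ and
$\mathsf K_2=2(\partial_yy\partial_y+y^3)$. Let $v^l\perp\sh$ solve
$(L_0-\Lambda_k)v^l=-\mathsf K_l\sh$ on $\R$. This is possible by the
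virial identity for $l=1$, and by parity for $l=2$.

By Lemma \ref{lem.gauss} and interpolation with the bounds in $\cG$,
both $u_k-\sh$ and $\mathsf K(u_k-\sh)$ are $\O(e^{-c\sigma^2})$. So are
$C_k$ and $\mu_k-\Lambda_k$. Thus $\sigma v^1+v^2$, cut off near $r=0$,
satisfies \eqref{eq.vk} up to $\O(e^{-c\sigma^2})$. The uniform spectral
gap gives the first claim.

Since $[L_0,y\partial_y+\frac12]=-\mathsf K_1$, we have
$v^1=y\sh'+\frac12\sh$. Hence $q_1=(y\sh^2)'$, and its moments follow from
$\int y^2\sh^2=\Lambda_k/2$. Next, $2y\sh=-(L_0-\Lambda_k)\sh'$, so
\[
 \int yq_2=\langle\sh',\mathsf K_2\sh\rangle
 =\int\sh'^2-3\int y^2\sh^2=-\Lambda_k .\qedhere
\]
\end{proof}

\section{Reduction to the effective operator}\label{sec.red}

\subsection{An almost invariant subspace}
We replace the series of Proposition \ref{prop.formal} by Borel sums,
which preserves the boundary condition. For $m_k$, this defines the
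symbols $m_{k,i}$. For $U_k$, the summation is done on
$\{-S-3\le\sigma\le R+2,\ r\le3R\}$. There, each coefficient and each of
its derivatives is bounded by a power of $R$, hence by $h^{-\delta}$ for
every $\delta>0$. The usual Weyl calculus \cite[Chapter 4]{Z} therefore
applies, with $r$ as a parameter. Note that $U_k$ is negligible for
$|r-\sigma|\ge|\log h|$, and that $m_k-\Lambda_k$ is negligible for
$\sigma\ge|\log h|$.

Let $\zeta(\sigma)$ be a cutoff equal to $1$ on $[-S-2,R+1]$ and
supported in $[-S-3,R+2]$. Let $\zeta_1(r)$ be equal to $1$ for $r\le2R$
and to $0$ for $r\ge3R$. Through \eqref{eq.gauge}, the operator
$\bU_k=\zeta_1(\zeta U_k)^\W$ maps the modes of all the components into
$\operatorname{Dom}L$.

Let $\bU=(\bU_1,\dots,\bU_K)$, acting on $K$ copies of the space of
modes. Let $\cK$ be the span of the modes with $-S\le\sigma\le R$, and
$\cK^+$ the span of those with $-S-1\le\sigma\le R$. The operator
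$M=\bigoplus M_{k,i}$ acts on $\cK$, and $\dim\cK=\O(R/\hbar)$.
Proposition \ref{prop.formal} and the composition theorem show that $\bU$
is isometric on $\cK^+$ up to a negligible error, and that
\begin{equation}\label{eq.inter}
 L\bU=\bU M+\bU\mathcal E+\negl\qquad\text{on }\cK .
\end{equation}
Here $\mathcal E$ is the block of $\bigoplus m_{k,i}^\W$ that maps $\cK$
to $\cK^+\ominus\cK$. The truncation at $\sigma=R$ causes no error,
because $m_k-\Lambda_k$ is negligible there. Since $\mu_k^\W$ is
diagonal, $\|\mathcal E\|=\O(\hbar)$. Moreover, $\mathcal E$ is
negligible on the modes with $\sigma\ge\frac12-S$. From now on, $\bU^*$ is
the adjoint of the restriction of $\bU$ to $\cK$.

Let $\cK'\subset\cK$ be spanned by the eigenvectors of $M$ with
eigenvalue at most $2K$, and let $f$ be one of them, normalized. We have
$M=\bigoplus\mu_k^\W+\O(\hbar)$, and $\mu_k\ge2K+1$ for $\sigma\le1-S$.
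Hence, for fixed $\sigma'<\sigma''\le1-S$,
\[
 \|\mathbf 1_{\sigma\le\sigma'}f\|
 \le C\hbar\|\mathbf 1_{\sigma\le\sigma''}f\|+\negl .
\]
By iteration, $f$ is negligible on $\{\sigma\le\frac12-S\}$. Thus
$\mathcal E$ is negligible on $\cK'$.

Let $\cF=\bU\cK'$, and let $\tilde L$ be obtained from $L$ by deleting
its off-diagonal blocks in the decomposition $\cF\oplus\cF^\perp$. By
\eqref{eq.inter},
\begin{equation}\label{eq.tilde}
 \|L-\tilde L\|=\negl,\qquad
 \lambda_j(\tilde L|_\cF)=\lambda_j(M)+\negl\quad(j\le\dim\cK').
\end{equation}

\subsection{The remaining states avoid the boundary}
Put $\rho=R/8$ and $\rho'=|\log h|$.

\begin{proposition}\label{prop.bulk}
Let $\psi\in\cF^\perp$ be a normalized eigenfunction of $\tilde L$, with
eigenvalue $\lambda\le2K-\frac32$. Then $\psi$ is negligible in
$L^2(\{r\le3\rho\})$. Moreover, there is $k\le K-1$ such that
$\lambda=\Lambda_k+\negl$ and, after extending $\psi$ by zero,
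$P_k\psi=\psi+\negl$.
\end{proposition}

\begin{proof}
Let $\beta(x)=\|\psi\|_{L^2(\{r\le x\})}$. The vector $\bU^*\psi$ is
orthogonal to $\cK'$, and $M-\lambda\ge1$ on $\cK\ominus\cK'$. The range
of $\bU\mathcal E$ is negligible for $r\ge\rho$. So the adjoint of
\eqref{eq.inter} gives
\begin{equation}\label{eq.small}
 \|\bU^*\psi\|\le C\hbar\,\beta(\rho)+\negl .
\end{equation}

For $x\in[3\rho,4\rho]$, let $\vartheta_x(r)\in[0,1]$ be equal to $1$ for
$r\le x$ and to $0$ for $r\ge x+\rho'$, with $|\vartheta_x'|\le2/\rho'$.
Put $w=\vartheta_x\psi$. The localization formula gives
\begin{equation}\label{eq.IMS}
 Q(w)\le\lambda\|w\|^2+C\rho'^{-2}\beta(x+\rho')^2+\negl .
\end{equation}
Let $w_p(r)$ be the coefficients of $w$ on the modes, and let $Q_0(w)$ be
the sum over all modes of the forms of $H[\gamma,\sigma_p]$ at $w_p$. By
\eqref{eq.Q} and the one-dimensional trace inequality,
\[
 Q(w)\ge(1-o(1))Q_0(w)-o(1)\|w\|^2 .
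\]
If $\sigma_p<-S$, then $\mu_1(\sigma_p)\ge2K+1$. If $\sigma_p>R$, then
$|r-\sigma_p|\ge3\rho$ on the support of $w$. For the other modes we use
$\mu_{K+1}>2K-1$. Altogether,
\[
 Q_0(w)\ge(2K-1)\|w\|^2-C\|\bU_0^*w\|^2,
\]
where $\bU_0$ is defined on $\cK$ by sending the mode $p$ of the $k$-th
copy to $e_p(s)u_k(\sigma_p,r)$.

Consider the operator $\vartheta_x(r)\bU_0-\bU\vartheta_x(\hbar D_s)$ on
$\cK$. Its norm is $o(1)$. Indeed, the second $\bU$ can be replaced by
$\bU_0$ at the cost of $\O(\hbar R^C)$, and
\[
 \|(\vartheta_x(r)-\vartheta_x(\sigma))u_k\|\le2\|yu_k\|/\rho'\le C/\rho' .
\]
Its range is negligible outside $\{r\le x+2\rho'\}$. With
\eqref{eq.small}, we get
$\|\bU_0^*w\|\le o(1)\beta(x+2\rho')+\negl$. Since
$2K-1-\lambda\ge\frac12$, comparison with \eqref{eq.IMS} gives
\[
 \beta(x)\le\tfrac12\beta(x+2\rho')+\negl .
\]
We iterate this inequality $\lfloor\rho/2\rho'\rfloor\sim|\log h|^2/16$
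times and obtain $\beta(3\rho)=\negl$.

By the localization formula, $\sD\psi$ is also negligible on
$\{r\le\rho\}$. Let $\vartheta\in C_c^\infty(\Omega)$ vanish for $r\le1$
and be equal to $1$ outside $\{r\le2\}$. Then $\vartheta\psi$ is a
quasimode of $\sD^2$ on $\R^2$, with negligible error. The remaining
claims follow from the spectral theorem.
\end{proof}

\subsection{Multiplicities and end of the proof of Theorem \ref{thm.main}}
For $k\le K-1$, let $\mathcal B_k$ be the span of the eigenfunctions of
Proposition \ref{prop.bulk} attached to $\Lambda_k$. In view of
\eqref{eq.tilde} and the min-max principle, Theorem \ref{thm.main} is a
consequence of the next statement.

\begin{proposition}
For $h$ small enough, $\dim\mathcal B_k=\nu_k$.
\end{proposition}

\begin{proof}
Let $\Omega'=\Omega\setminus\{r\le2\rho\}$. For $x\in\Omega'$, put
$\varphi_x=\vartheta P_k(\cdot,x)$, with $\vartheta$ as above. Then
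$\langle f,\varphi_x\rangle=(P_k\vartheta f)(x)$ for $f\in L^2(\Omega)$,
and $(\tilde L-\Lambda_k)\varphi_x$ is negligible. So $\varphi_x$ lies in
$\cF\oplus\mathcal B_k$ up to a negligible error.

The components of $\bU^*\varphi_x$ on the modes with $\sigma_{i,p}<\rho$
are negligible, by Gaussian decay. A mode of the $l$-th copy with
$\sigma_{i,p}\ge\rho$ is a quasimode of $M$ for $\Lambda_l<2K$, so its
distance to $\cK'$ is negligible. Consequently, if $(\psi_j)$ is an
orthonormal eigenbasis of $\mathcal B_k$,
\[
 \frac1{2\pi h}=\sum_j|(P_k\vartheta\psi_j)(x)|^2
 +\sum_{l,i}\ \sum_{\rho\le\sigma_{i,p}\le R}
 |(P_k\vartheta\bU_le_{i,p})(x)|^2+\negl .
\]
In the last sum, $\vartheta\bU_le_{i,p}$ is a quasimode of $\sD^2$ on
$\R^2$ for $\Lambda_l$. We integrate over $\Omega'$ and use Proposition
\ref{prop.bulk}:
\begin{equation}\label{eq.trace}
 \frac{|\Omega'|}{2\pi h}=(1+\negl)\dim\mathcal B_k
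 +\sum_i\sum_{\rho\le\sigma_{i,p}\le R}\|\bU_ke_{i,p}\|^2_{L^2(\Omega')}+\negl .
\end{equation}

Put $\delta_i=2\pi\hbar/\ell_i$, so that the mean of $\hbar\kappa$ on
$\Gamma_i$ is $\epsilon_i\delta_i$. Since $r$ is an area coordinate, the
left-hand side of \eqref{eq.trace} equals $\Phi-\sum_i2\rho/\delta_i$.
Next, $\bU_ke_{i,p}=e_{i,p}(u_k+\hbar\kappa v_k)+\O(\hbar^2R^C)$, with
$u_k$ and $v_k$ taken at $\sigma_{i,p}$. By Lemma \ref{lem.moments}, the
summand in \eqref{eq.trace} is $F_i(\sigma_{i,p})+\O(\hbar^2R^C)$, where
\[
 F_i(\sigma)=\int_{2\rho-\sigma}^\infty
 \big(\sh_k^2+\epsilon_i\delta_i(\sigma q_1+q_2)\big)\dd y .
\]
There are $\O(R/\hbar)$ terms, and $F_i$ is negligible for
$\sigma\le\rho$. By the midpoint rule, the sum over $p$ equals
$\delta_i^{-1}\int_{-\infty}^{\tau}F_i+o(1)$, with
$\tau=\sigma_{i,p_i}+\delta_i/2$. Exchanging the integrals and using
Lemma \ref{lem.moments}, we find, up to negligible terms,
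\begin{align*}
 \int_{-\infty}^{\tau}F_i
 &=\int_\R\Big((\tau-2\rho+y)(\sh_k^2+\epsilon_i\delta_iq_2)
 +\tfrac12\epsilon_i\delta_i\big(\tau^2-(2\rho-y)^2\big)q_1\Big)\dd y\\
 &=\tau-2\rho-\tfrac12\epsilon_i\delta_i\Lambda_k .
\end{align*}
Since $\tau/\delta_i=\Phi_i-p_i+\frac12$, \eqref{eq.trace} becomes
\[
 \dim\mathcal B_k=\sum_{i=0}^d\Big(p_i-\frac12+\frac{\epsilon_i\Lambda_k}2\Big)+o(1)
 =\sum_ip_i+k\chi-1+o(1).
\]
Both $\dim\mathcal B_k$ and $\nu_k$ are integers, so they are equal for
small $h$.
\end{proof}

\section{Analysis of the effective operator}\label{sec.eff}

\subsection{Averaging and proof of Corollary \ref{cor.BS}}
We use the averaging method \cite{We}. It remains available up to the
Landau level because the symbols decay as fast as $\mu_k'$.

Fix $k$ and $i$, and write $m=m_{k,i}$. Let $\Sigma$ be the union of
$(-\infty,1-S]$ and, if $\gamma\in\R$, of a small interval around the
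critical point of $\mu_k$, on which $\mu_k$ is within $\eta/4$ of its
minimum. Let $\omega(\sigma)$ be a cutoff equal to $1$ near the closure of
$\R\setminus\Sigma$, and equal to $0$ near the critical point and for
$\sigma\le\frac12-S$. Since $\mu_k'\in e^{-\sigma^2}\cP$, Lemma
\ref{lem.Ck} shows that $\omega/\mu_k'\in e^{\sigma^2}\cP$.

For a real series $A=\sum_{j\ge0}\hbar^jA_j\in\cP[[\hbar]]$, let
$\mathsf w=\exp_\#(iA)=e^{iA_0}+\O(\hbar)$, and
\[
 \tilde m=\mathsf w^{-1}\#m\#\mathsf w
 =\sum_{j\ge0}\frac1{j!}(-i\operatorname{ad}_A)^jm .
\]
Each commutator gains a factor $\hbar$, and
$\tilde m-\Lambda_k\in e^{-\sigma^2}\cP[[\hbar]]$. The coefficient of
$\hbar^{j+1}$ in $\tilde m$ is $\mu_k'\partial_sA_j+B_j$, where
$B_j\in e^{-\sigma^2}\cP$ depends only on $A_0,\dots,A_{j-1}$. Denoting
the mean in $s$ by $\langle\cdot\rangle$, we define $A_j\in\cP$ by
\[
 \partial_sA_j=-\frac{\omega}{\mu_k'}(B_j-\langle B_j\rangle),
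 \qquad\langle A_j\rangle=0 .
\]
Let $f_{k,i}$ be a Borel sum of $\langle\tilde m\rangle$. It has the
announced expansion, and $\tilde m=\langle\tilde m\rangle$ wherever
$\omega=1$.

Let $\mathsf A$ be the compression to $\mathcal I_i$ of the quantization
of a Borel sum of $A$, cut off between $\sigma=R/2$ and $\sigma=3R/4$.
This cutoff has a negligible effect on the commutators with $m$. We have
$\|\operatorname{ad}_{\mathsf A}^jM_{k,i}\|=\O(\hbar^jR^{C_j})$. By
Taylor's formula, $e^{-i\mathsf A}M_{k,i}e^{i\mathsf A}$ is thus the
compression of $\tilde m^\W$, up to a negligible error. Hence
\[
 \pm\big(e^{-i\mathsf A}M_{k,i}e^{i\mathsf A}-f_{k,i}(\hbar D_s,\hbar)\big)
 \le C\hbar\,\mathbf 1_\Sigma(\hbar D_s)+\negl .
\]
The term $C\hbar\mathbf 1_\Sigma$ only moves entries of the list that are
within $\eta/2$ of $\Theta$ or above $2K$. Corollary \ref{cor.BS} follows
from the min-max principle and Theorem \ref{thm.main}.

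\subsection{Counting}\label{sec.counting}
By Corollary \ref{cor.BS}, there is a negligible $\varepsilon>0$ such that
$N(E)$ lies between the numbers of terms of the list below
$E-\varepsilon$ and below $E+\varepsilon$.

Suppose that $E$ is not a Landau level. If $\Lambda_k<E$, the curve
$\mu_k$ has one crossing $\mathsf c$, at which $\mu_k'<0$. Up to a
negligible change of $X_i^{\mathsf c}$, the modes to be counted are those
with $p_i\le p<X_i^{\mathsf c}$. Together with the $\nu_k$ copies of
$\Lambda_k$, they contribute
\[
 \nu_k+\sum_i\big(\lceil X_i^{\mathsf c}+\negl\rceil-p_i\big)
 =k\chi-1+\sum_i\lceil X_i^{\mathsf c}+\negl\rceil .
\]
If $\min\mu_k<E<\Lambda_k$, there are two crossings $\mathsf c_\pm$, with
$\pm\mu_k'>0$. The modes to be counted are then those with
$X_i^{\mathsf c_+}<p<X_i^{\mathsf c_-}$. The other curves do not
contribute. This proves Theorem \ref{thm.count} away from the levels.

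Suppose now that $E=\Lambda_n$, and let $l=n(E)$. Thus $l=n$ if
$\gamma\in\R$, and $l=n-1$ if $\gamma=+\infty$. There is one crossing
$(k,\sigma_k)$ for each $k\le l$, and no other. We write $\theta_{k,i}$
and $X_{k,i}$ for the corresponding quantities. Count the list below
$E+\varepsilon$ if $\gamma\in\R$, and below $E-\varepsilon$ if
$\gamma=+\infty$. This gives one half of the result:
\begin{equation}\label{eq.half}
 \pm\Big(N(\Lambda_n)-\sum_{k=1}^l\Big(k\chi-1
 +\sum_i\lceil X_{k,i}+\negl\rceil\Big)\Big)\le0,
\end{equation}
with the sign $+$ if $\gamma\in\R$, and $-$ if $\gamma=+\infty$.

\section{The counting function at a Landau level}\label{sec.level}
The inequality opposite to \eqref{eq.half} depends on the signs of
exponentially small quantities. We derive it from an exact identity. For
$n=1$, this identity and its combination with an index formula are due to
\cite{FFGKS}.

\subsection{An identity for the quadratic form}
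Fix $n$, and put $b_j=\sqrt{2(n-j)}$. For
$\bp=(\phi_0,\dots,\phi_{n-1})\in H^1(\Omega)^n$, set $\phi_n=0$ and
\[
 F_j=a\phi_j-b_{j+1}\phi_{j+1}\quad(0\le j<n),\qquad
 G_j=a^*\phi_j-b_j\phi_{j-1}\quad(1\le j<n).
\]
On $\partial\Omega$, let $\Psi_0=\phi_0$ and
$\Psi_j=\sqrt2\,\bar\bt^{\,j}\phi_j$ for $j\ge1$. We regard them as
Floquet functions by removing the phase factors in \eqref{eq.gauge}. Let
\[
 J=J_0+\hbar\kappa\operatorname{diag}(0,1,\dots,n-1),
\]
where $J_0$ is the real symmetric tridiagonal matrix with diagonal
$(\gamma,0,\dots,0)$ and off-diagonal
$(b_1/\sqrt2,b_2/2,\dots,b_{n-1}/2)$. If $\gamma=+\infty$, we require
$\phi_0\in H^1_0(\Omega)$, and we delete $\Psi_0$ as well as the first
row and column of $J$. In both cases, $J$ has size $l$.

\begin{lemma}\label{lem.id}
Let $\mathfrak d(\bp)=\langle(\hbar D_s-J)\Psi,\Psi\rangle_{\partial\Omega}$,
understood as a pairing of $H^{-1/2}$ with $H^{1/2}$. Then
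\begin{equation}\label{eq.id}
 Q(\phi_0)-\Lambda_n\|\phi_0\|^2=\|F\|^2-\|G\|^2-\hbar\,\mathfrak d(\bp).
\end{equation}
\end{lemma}

\begin{proof}
By density, we may assume that $\bp$ is smooth. Let $\sD_\bt$ be the
tangential component of $\sD$, and put
$I(\phi)=\int_{\partial\Omega}\sD_\bt\phi\,\bar\phi$. Integration by
parts gives
\begin{gather}
 \|a\phi\|^2=\|\sD\phi\|^2-\|\phi\|^2+\hbar I(\phi),\qquad
 \|a^*\phi\|^2=\|\sD\phi\|^2+\|\phi\|^2-\hbar I(\phi),\label{eq.ipp}\\
 \langle a\phi,\psi\rangle-\langle\phi,a^*\psi\rangle
 =\hbar\int_{\partial\Omega}\bt\,\phi\bar\psi .\notag
\end{gather}
We expand the squares and use $b_j^2-b_{j+1}^2=2$. The terms
$\|\phi_j\|^2$ with $j\ge1$ cancel, and we are left with
\[
 \|F\|^2-\|G\|^2=\|a\phi_0\|^2-b_1^2\|\phi_0\|^2
 +2\hbar\sum_{j\ge1}\Big(I(\phi_j)
 -b_j\operatorname{Re}\int_{\partial\Omega}\bt\,\phi_{j-1}\bar\phi_j\Big).
\]
Moreover,
\[
 Q(\phi_0)-\Lambda_n\|\phi_0\|^2=\|a\phi_0\|^2-b_1^2\|\phi_0\|^2
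 -\hbar I(\phi_0)+\hbar\gamma\int_{\partial\Omega}|\phi_0|^2,
\]
without the last term if $\gamma=+\infty$. On Floquet functions,
$\sD_\bt=\hbar D_s$, and
$\hbar D_s\bt^j=\bt^j(\hbar D_s-j\hbar\kappa)$. This gives \eqref{eq.id}.
\end{proof}

\subsection{An index bound for all \texorpdfstring{$h$}{h}}
Winding numbers refer to the positive orientation of $\partial\Omega$,
that is, to decreasing $s$. Then $\bt$ has winding number $\epsilon_i$ on
$\Gamma_i$, and the mode $p$ comes from a function of winding number $p$.
We need the following form of the classical index formula for
$\bar\partial$.

\begin{lemma}\label{lem.index}
Let $T_i:\Gamma_i\to GL_l(\C)$ be smooth, let $\mathfrak w$ be the sum of
the winding numbers of the $\det T_i$, and let $q_{k,i}\in\Z$. Let
$\mathcal V_+$, resp.\ $\mathcal V_-$, be the space of
$\bp\in H^1(\Omega)^l$ such that the $k$-th component of
$T_i\bp|_{\Gamma_i}$ only contains modes $p<q_{k,i}$, resp.\
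$p\ge q_{k,i}$. For any constant matrix $B$, the operators
$a+B:\mathcal V_+\to L^2(\Omega)^l$ and
$a^*+B:\mathcal V_-\to L^2(\Omega)^l$ are Fredholm, with respective
indices
\[
 \sum_k\Big(\chi-1+\sum_iq_{k,i}\Big)-\mathfrak w
 \qquad\text{and}\qquad
 \sum_k\Big(1-\sum_iq_{k,i}\Big)+\mathfrak w .
\]
\end{lemma}

\begin{proof}
Terms of order zero are compact, so we may replace $a+B$ by
$\partial_{\bar z}$. This operator maps $H^1$ onto $L^2$, and the trace
maps $H^1$ onto $H^{1/2}$. We must therefore compute the index of the map
that sends a holomorphic $\bp$ to the forbidden modes of the $T_i\bp$.

By Cauchy's formula, $\bp=\sum\bp_i$. Here $\bp_0$ is holomorphic inside
$\Gamma_0$, while for $i\ge1$, $\bp_i$ is holomorphic outside $\Gamma_i$
and vanishes at infinity. The trace of $\bp_i$ on another component
defines a compact operator, so the components decouple. In the
parametrization given by a Riemann map, the traces of the $\bp_i$ on
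$\Gamma_i$ are spanned by the modes $p\ge0$ if $i=0$, and $p\ge1$ if
$i\ge1$. A change of parametrization modifies the corresponding
projection by a smoothing operator, continuously along an isotopy. We may
thus use arc length.

For $T_i=\mathrm{Id}$, the index is then
$\sum_k(q_{k,0}+\sum_{i\ge1}(q_{k,i}-1))$. The general case follows from
the Gohberg--Krein theorem: a block Toeplitz operator with smooth
invertible symbol has index minus the winding number of the determinant
\cite{BS}. The formula for $a^*$ follows by complex conjugation.
\end{proof}

On $\Gamma_i$, let $Y$ be the unitary solution of $\hbar D_sY=JY$ with
$Y(0)=\mathrm{Id}$. Diagonalize the monodromy as
$Y(\ell_i)=Ve^{i\ell_i\theta'/\hbar}V^{-1}$, with $V$ unitary and
$\theta'=\operatorname{diag}(\theta'_{k,i})$ real. By Liouville's
formula, we can and do choose the exponents so that
$\sum_k\theta'_{k,i}=\langle\tr J\rangle$. Put
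\[
 X'_{k,i}=\Phi_i-\frac{\ell_i\theta'_{k,i}}{2\pi\hbar},\qquad
 \mathcal N=\sum_{k=1}^l\Big(k\chi-1+\sum_i\lceil X'_{k,i}\rceil\Big).
\]
Our choice of exponents means that
\begin{equation}\label{eq.sum}
 \sum_kX'_{k,i}=l\Phi_i-\frac{\gamma\ell_i}{2\pi\hbar}
 -\epsilon_i\frac{n(n-1)}2,
\end{equation}
without the term in $\gamma$ in the Dirichlet case.

\begin{proposition}\label{prop.index}
For every $h>0$, we have $N(\Lambda_n)\ge\mathcal N$ if $\gamma\in\R$,
and $N(\Lambda_n)\le\mathcal N$ if $\gamma=+\infty$.
\end{proposition}

\begin{proof}
The matrix $\mathsf G(s)=Y(s)Ve^{-is\theta'/\hbar}$ is unitary and
periodic, and its determinant has winding number $0$. It satisfies
$\mathsf G^*(\hbar D_s-J)\mathsf G=\hbar D_s-\theta'$. Define $T_i$ by
$T_i\bp=\mathsf G^*\Psi$, so that $\mathfrak w=-\chi n(n-1)/2$. If
$c_{k,i,p}$ are the coefficients of $T_i\bp$ on the modes, then
\begin{equation}\label{eq.d}
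 \mathfrak d(\bp)=\sum_{k,i,p}\frac{2\pi\hbar}{\ell_i}(X'_{k,i}-p)|c_{k,i,p}|^2 .
\end{equation}
We apply Lemma \ref{lem.index} with $q_{k,i}=\lceil X'_{k,i}\rceil$.

Let $\gamma\in\R$. The map $\bp\mapsto F$ on $\mathcal V_+$ has index
$\mathcal N$, so its kernel has dimension at least $\mathcal N$. If
$\bp\ne0$ is in this kernel, its trace is not zero. Otherwise
$\phi_{n-1},\dots,\phi_0$ would vanish one after the other, each being
holomorphic up to a factor and having zero trace. Thus
$\mathfrak d(\bp)>0$, and \eqref{eq.id} gives
$Q(\phi_0)<\Lambda_n\|\phi_0\|^2$. In particular $\phi_0\ne0$. The
min-max principle yields $N(\Lambda_n)\ge\mathcal N$.

Let $\gamma=+\infty$, and let $\mathcal S$ be the spectral subspace of
$L$ for $(-\infty,\Lambda_n)$. The map $\bp\mapsto G$ on
$\mathcal S\oplus\mathcal V_-$ has index $N(\Lambda_n)-\mathcal N$. On its
kernel, $\mathfrak d\le0$, so \eqref{eq.id} gives
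$Q(\phi_0)-\Lambda_n\|\phi_0\|^2\ge\|F\|^2$. This forces $\phi_0=0$ and
$F=0$, hence $\bp=0$. The index is therefore nonpositive.
\end{proof}

When $\chi=1$, Proposition \ref{prop.index}, \eqref{eq.sum} and the
inequalities $x\le\lceil x\rceil<x+1$ give \eqref{eq.allh}.

\subsection{End of the proof of Theorems \ref{thm.count} and \ref{thm.level}}
\begin{lemma}\label{lem.match}
The exponents can be chosen so that $\theta'_{k,i}=\theta_{k,i}+\negl$.
\end{lemma}

\begin{proof}
Fix $i$ and $k\le l$. Near $\sigma_k$, Section \ref{sec.eff} gives
$\hat L\#(U_k\#\mathsf w)=(U_k\#\mathsf w)\#f_{k,i}$. We apply the
quantization of $U_k\#\mathsf w$ to $e^{is\theta_{k,i}/\hbar}$ and expand
in $\hbar$. The result is a formal solution
\[
 \phi_0=e^{is\theta_{k,i}/\hbar}
 \big(e^{iA_0(s,\sigma_k)}u_k(\sigma_k,r)+\O(\hbar)\big)
\]
of $L\phi_0=\Lambda_n\phi_0$ and of the boundary condition. Its amplitude
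is periodic in $s$ and rapidly decreasing in $r$.

Put $\phi_j=b_j^{-1}a\phi_{j-1}$ for $1\le j<n$. By \eqref{eq.ladder},
$G=0$ and $a^*a\phi_{n-1}=0$. The leading part $\bar\bt(\partial_r-y)$ of
$a^*$ is injective on decaying functions. Hence $a\phi_{n-1}=0$, that is,
$F=0$. At $r=0$, \eqref{eq.acollar} gives
\[
 2\hbar D_s=\bar\bt a+\bt a^*,\qquad\hbar D_s-\partial_r=\bar\bt a .
\]
Apply the first relation to $\phi_j$ for $j\ge1$ and, if $\gamma\in\R$,
the second one to $\phi_0$. We obtain $(\hbar D_s-J)\Psi=0$.

The leading amplitude of $\Psi$ is $e^{iA_0(s,\sigma_k)}\mathbf v_k$,
with a constant vector $\mathbf v_k$. This vector is not zero, since the
Cauchy data of $u_k$ are not, and $J_0\mathbf v_k=\sigma_k\mathbf v_k$.
The $\sigma_k$ are distinct, so the $\mathbf v_k$ form a basis of $\C^l$.

After Borel summation, these $l$ solutions form a matrix
$\tilde Y=\tilde{\mathsf G}(s)e^{is\theta/\hbar}$, with
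$\theta=\operatorname{diag}(\theta_{k,i})$. The matrix
$\tilde{\mathsf G}$ is periodic, its inverse is bounded, and its
determinant has winding number $0$. By Duhamel's formula,
$\tilde Y(s)=Y(s)\tilde Y(0)+\negl$ on $[0,\ell_i]$. At $s=\ell_i$, this
shows that the eigenvalues of $Y(\ell_i)$ are the
$e^{i\ell_i\theta_{k,i}/\hbar}$, modulo $\negl$. Following the argument
of the determinant from $0$ to $\ell_i$, we also get
$\sum_k\theta_{k,i}=\langle\tr J\rangle+\negl$. The exponents close to the
$\theta_{k,i}$ therefore satisfy our normalization.
\end{proof}

By Lemma \ref{lem.match}, Proposition \ref{prop.index} is the inequality
opposite to \eqref{eq.half}. This proves Theorem \ref{thm.count} at
$E=\Lambda_n$. With \eqref{eq.sum}, it also gives the asymptotics in
Theorem \ref{thm.level}.

\section{Exponential splitting of the Landau levels}\label{sec.exp}

\subsection{Preliminaries}
We use the following classical facts on the obstacle problem
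\cite{Fri,Ca}. The solution $w_\alpha$ exists, is unique, and belongs to
$W^{2,p}(\Omega)$ for all $p<\infty$. It satisfies
$0\le w_\alpha\le\alpha/2$ and
$|w_\alpha-w_{\alpha'}|\le|\alpha-\alpha'|/2$, and $\partial Z_\alpha$ has
measure zero. It follows that $\Delta w_\alpha$ is weakly continuous in
$\alpha$. Hence $|Z_\alpha|=|\Omega|-\int\Delta w_\alpha$ is continuous.

For $W=\beta w_{\alpha'}$, let $a_W=e^{W/h}ae^{-W/h}$. As in
H\"ormander's $L^2$ method, we use the commutator identity
\begin{equation}\label{eq.carl}
 \|a_W^*v\|^2-\|a_Wv\|^2=2\int_\Omega(1-\Delta W)|v|^2\dd x,
 \qquad v\in H^1_0(\Omega).
\end{equation}
Here $1-\Delta W$ equals $1$ on $Z_{\alpha'}$ and $1-\beta$ elsewhere.

Let $\varepsilon=h^{-1}e^{-\alpha/h}$, and let $N_\alpha$ be the number of
eigenvalues of $L$ in $[\Lambda_n-\varepsilon,\Lambda_n+\varepsilon]$.
Since $\nu_k=\Phi+o(h^{-1})$ and $\dim\cK=o(h^{-1})$, Theorem
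\ref{thm.main} gives
\begin{equation}\label{eq.rough}
 N(\Lambda_n-1)=(n-1)\Phi+o(h^{-1}),\qquad N(\Lambda_n+1)=n\Phi+o(h^{-1}).
\end{equation}

\subsection{Upper bound}
\begin{lemma}\label{lem.dim}
Let $\mathcal Y\subset H^1(\Omega)$ be a subspace on which
$\|a\phi\|+\|\phi\|_{H^{1/2}(\partial\Omega)}\le h^{-C}e^{-\alpha/2h}\|\phi\|$.
Then $2\pi h\dim\mathcal Y\le|Z_\alpha|+o(1)$.
\end{lemma}

\begin{proof}
Subtracting a bounded linear extension of the trace, and increasing $C$,
we may assume that $\mathcal Y\subset H_0^1(\Omega)$. Take $\beta>1$ and
$\beta\alpha'<\alpha$. For $\phi\in\mathcal Y$, \eqref{eq.carl} with
$v=e^{W/h}\phi$ gives
\[
 (\beta-1)\int_{\Omega\setminus Z_{\alpha'}}e^{2W/h}|\phi|^2
 \le\|\phi\|^2+\tfrac12\|e^{W/h}a\phi\|^2\le2\|\phi\|^2 .
\]
So $\phi$ is $o(1)\|\phi\|$ outside any fixed neighborhood $O$ of
$Z_{\alpha'}$. After extension by zero, we also have
$\|\phi-P_1\phi\|^2\le\frac12\|a\phi\|^2$. Thus
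$P_1\mathbf 1_OP_1\ge1-o(1)$ on $\mathcal Y$, in the sense of forms, and
\[
 (1-o(1))\dim\mathcal Y\le\tr P_1\mathbf 1_OP_1=\frac{|O|}{2\pi h}.
\]
We let $O$ shrink to $Z_{\alpha'}$, and then $\alpha'\to\alpha$.
\end{proof}

We return to the proof of Proposition \ref{prop.index}, with the
exponents of Lemma \ref{lem.match}. This time we take
$q_{k,i}=\lceil X'_{k,i}\rceil-1$ for $\mathcal V_+$ and
$q_{k,i}=\lceil X'_{k,i}\rceil+1$ for $\mathcal V_-$. The indices change
by $\O(1)$, and $\mathcal N=l\Phi+o(h^{-1})$ by \eqref{eq.sum}. The
derivatives of $T_i^{\pm1}$ and of the gauge factors are polynomially
bounded in $1/h$. So \eqref{eq.d} gives
$\pm\mathfrak d(\bp)\ge h^C\|\bp\|^2_{H^{1/2}(\partial\Omega)}$ on
$\mathcal V_\pm$.

If $\gamma\in\R$, let $\mathcal W$ consist of the $\bp\in\mathcal V_+$
such that $F=0$ and $\phi_0$ is orthogonal to the eigenfunctions of $L$
with eigenvalue below $\Lambda_n-\varepsilon$. If $\gamma=+\infty$, let
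$\mathcal W$ be the kernel of $G$ on $\mathcal S\oplus\mathcal V_-$, where
$\mathcal S$ is now the spectral subspace for
$(-\infty,\Lambda_n+\varepsilon]$. In both cases, the index formula and
\eqref{eq.rough} give $\dim\mathcal W\ge N_\alpha-o(h^{-1})$. In both
cases, \eqref{eq.id} gives, on $\mathcal W$,
\begin{equation}\label{eq.star}
 \|F\|+\|G\|+\|\bp\|_{H^{1/2}(\partial\Omega)}
 \le h^{-C}e^{-\alpha/2h}\|\phi_0\| .
\end{equation}
With \eqref{eq.ipp}, we deduce that, for $1\le j<n$,
\[
 b_j\|\phi_{j-1}\|\le\|a^*\phi_j\|+o(1)\|\phi_0\|
 \le C\big(\|\phi_j\|+\|\phi_{j+1}\|\big)+o(1)\|\phi_0\| .
\]
A downward induction gives $\|\bp\|\le C\|\phi_{n-1}\|$. The map
$\bp\mapsto\phi_{n-1}$ is therefore injective on $\mathcal W$. Since
$a\phi_{n-1}=F_{n-1}$, \eqref{eq.star} shows that Lemma \ref{lem.dim}
applies to its image. Hence $2\pi hN_\alpha\le|Z_\alpha|+o(1)$.

\subsection{Lower bound}
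Take $\beta<1$ and $\alpha<\alpha''<\beta\alpha'$. Let $O$ be an open set
that is relatively compact in the interior of $Z_{\alpha'}$, and let
$T=P_1\mathbf 1_OP_1$. We have $\tr T=|O|/(2\pi h)$, and
$\tr(T-T^2)=o(h^{-1})$ by the Gaussian decay of $P_1$. So the span
$\mathcal Y$ of the eigenfunctions of $T$ with eigenvalue at least
$\frac12$ has dimension at least $|O|/(2\pi h)-o(h^{-1})$.

A normalized $\phi\in\mathcal Y$ satisfies $a\phi=0$, and
$\phi=P_1\mathbf 1_O\phi'$ with $\|\phi'\|\le2$. It is thus
$\O(e^{-c/h})$, with its derivatives, away from $\overline O$. Let $\zeta$
be a cutoff equal to $1$ near $\overline O$ and supported in the interior
of $Z_{\alpha'}$, where $W=0$. By \eqref{eq.carl} and duality, $a_W$ has a
right inverse on $L^2(\Omega)$ of norm at most $(2-2\beta)^{-1/2}$. This
provides $u$, linear in $\phi$, such that
\[
 au=a(\zeta\phi),\qquad\|e^{W/h}u\|=\O(e^{-c/h}).
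\]
The function $\phi^\sharp=\zeta\phi-u$ satisfies $a\phi^\sharp=0$, and
$\|\phi^\sharp-\phi\|_{L^2(\Omega)}=\O(e^{-c/h})$. Its norm is
$\O(e^{-\alpha''/2h})$ on a fixed neighborhood of $\partial\Omega$, where
$W\ge\alpha''/2$. By Cauchy's inequalities on disks of radius $h$, these
two bounds extend to derivatives on compact subsets, with a polynomial
loss in $1/h$.

Let $\vartheta\in C_c^\infty(\Omega)$ be equal to $1$ outside a smaller
neighborhood of $\partial\Omega$. Put
$\psi=\vartheta(a^*)^{n-1}\phi^\sharp$ and $B=L-\Lambda_n$. Then
$\|\psi\|\ge c>0$. Since $(a^*)^{n-1}\phi^\sharp$ solves the eigenvalue
equation in $\Omega$, the commutator and localization formulas give
\[
 \|B\psi\|^2+|\langle B\psi,\psi\rangle|\le h^{-C}e^{-\alpha''/h}\|\psi\|^2 .
\]
Suppose that $\gamma\in\R$. By Theorem \ref{thm.level} and
\eqref{eq.rough}, $B$ has only $o(h^{-1})$ eigenvalues in $[0,\frac12]$.
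On the orthogonal complement of their eigenfunctions,
$|B|\le4B^2-B$. If $\gamma=+\infty$, we remove instead the $o(h^{-1})$
eigenvalues in $[-\frac12,0)$ and use $|B|\le4B^2+B$. In both cases,
$\langle|B|\psi,\psi\rangle\le\varepsilon\|\psi\|^2$ on a space of
dimension at least $\dim\mathcal Y-o(h^{-1})$. The min-max principle for
$|B|$ gives $2\pi hN_\alpha\ge|O|-o(1)$. We let $O$ exhaust the interior
of $Z_{\alpha'}$, and then $\alpha'\to\alpha$. This completes the proof of
Theorem \ref{thm.exp}.

\appendix
\section{Estimates on the de Gennes operator}\label{sec.app}
We write $H=H[\gamma,\sigma]$ and $y=r-\sigma$. The eigenvalue $\mu_k$ is
continuous on $[-\gamma_0,+\infty]\times\R$ and monotone in $\gamma$, so
it tends to $\Lambda_k$ uniformly in $\gamma$. Being simple, it is
bounded and uniformly separated from the other eigenvalues on each set
$\{\sigma\ge\sigma_0\}$. The norm $\|yu_k\|$ is bounded there too.

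\begin{lemma}\label{lem.gauss}
The following holds uniformly in $\gamma\in[-\gamma_0,+\infty]$. We have
$\mu_k\in\cP$ and $u_k\in\cG$. With a suitable choice of sign,
$\|u_k-\sh_k(y)\|=\O(e^{-c\sigma^2})$ as $\sigma\to+\infty$. If $f\in\cG$
and $f\perp u_k$, then the solution $w\perp u_k$ of $(H-\mu_k)w=f$ belongs
to $\cG$.
\end{lemma}

\begin{proof}
The comparison with $\sh_k$ follows from the gap, since $\sh_k(y)$, cut
off near $r=0$, is a quasimode with error $\O(e^{-c\sigma^2})$.

The other claims rest on a pointwise bound. Let $w$ be real, with
$(H-\mu_k)w=f$, $\|w\|\le1$ and $|f|\le\langle y\rangle^Ne^{-y^2/2}$. Then
$w$ is bounded in $H^1$, hence in $L^\infty$. Let
$G_\pm=|y|^{\mp N}e^{\pm y^2/2}$. We have
\begin{align*}
 (L_0-\mu_k)G_-&=\big(2N+1-\mu_k-N(N-1)y^{-2}\big)G_-,\\
 (L_0-\mu_k)G_+&=\big(2N-1-\mu_k-N(N+1)y^{-2}\big)G_+ .
\end{align*}
After increasing $N$, both factors are at least $1$ for $|y|\ge y_0$, with
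$y_0$ large. The maximum principle gives $|w|\le CG_-$ for $y\ge y_0$.

If $\sigma>y_0$, we use the barrier
$G=G_-+2\sigma^{2N}e^{-\sigma^2}G_+$ on $-\sigma\le y\le-y_0$. At $r=0$,
it satisfies $G'=-\frac13(\sigma-N/\sigma)G<-\gamma_0G$. A large maximum of
$\pm w/G$ can therefore occur neither in the interior nor at $r=0$. So
$|w|\le CG$ on this interval. Altogether,
\[
 |w|\le C\langle\sigma\rangle^{2N}\langle y\rangle^Ne^{-y^2/2}.
\]
Bounds of the same type on the $r$-derivatives follow from the equation.

For the $\sigma$-derivatives, note that the domain of $H$ does not depend
on $\sigma$, that $\mu_k'=-2\int yu_k^2$, and that
\[
 (H-\mu_k)\partial_\sigma w=\partial_\sigma f+(2y+\mu_k')w .
\]
The $L^2$ norm of $\partial_\sigma w$ is controlled by the gap and by
differentiating the normalization or orthogonality condition. We conclude
by induction, first for $w=u_k$ and then in general. Derivatives in $s$
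commute with the equation.
\end{proof}

\begin{lemma}\label{lem.Ck}
Let $u=u_k$ and $\mu=\mu_k$, and let $u_0,u_0'$ be the Cauchy data of $u$
at $r=0$. Then
\[
 \mu'=(\sigma^2-\mu)u_0^2-u_0'^2,\qquad
 3C_k=u_0^2-\sigma u_0u_0'+(\mu-\sigma^2)\mu',
\]
and $C_k$ coincides with the coefficient
$\langle(yr^2-\partial_r-2ry^2)u,u\rangle$ of \cite{FLRV}. For fixed
$\gamma$ and large $\sigma$, we have
$|\mu'|\ge c\sigma^{-N}e^{-\sigma^2}$ for some $N$.
\end{lemma}

\begin{proof}
Let $I_j=\int y^ju^2$ and $\Delta=u_0'^2-(\sigma^2-\mu)u_0^2$. We
integrate the equation $(u^2)'''=4(y^2-\mu)(u^2)'+4yu^2$ against $1$, $y$
and $y^2$:
\[
 2I_1=\Delta,\qquad4I_2=2\mu-\sigma\Delta-u_0u_0',\qquad
 6I_3=(2\mu+\sigma^2)\Delta+2\sigma u_0u_0'+u_0^2 .
\]
The formula for $\mu'=-2I_1$ follows. An integration by parts gives
$C_k=u_0^2-4I_3-4\sigma I_2+2\mu(I_1+\sigma)$, while the coefficient of
\cite{FLRV} is $\frac12u_0^2-I_3+\sigma^2I_1$. Both reduce to the stated
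expression.

Finally, $e=u'^2+\langle y\rangle^2u^2$ satisfies
$|e'|\le(2\langle y\rangle+C\langle y\rangle^{-1})e$. Since $u$ is close
to $\sh_k(y)$, we have $e\ge c$ at some point with $|y|\le1$. Gronwall's
lemma gives $e|_{r=0}\ge c\sigma^{-N}e^{-\sigma^2}$. For large $\sigma$,
the formula for $\mu'$ and the boundary condition show that $|\mu'|$ is
comparable to $e|_{r=0}$.
\end{proof}

\end{document}
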